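# Branch structure and stability of the quantum phase transition in a spin-orbit-coupled Fermi gas near a Feshbach resonance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze the zero-temperature mean-field theory of a Rashba spin-orbit-coupled Fermi gas in the two-channel model with background scattering. We show that all uniform paired solutions lie on one curve. Its upper branch ends in a superfluid-normal transition for either sign of the background scattering length and for every spin-orbit coupling strength, including zero. The gap vanishes there with an essential singularity, whose prefactor we determine. The upper branch is single-valued above a sharp threshold in the resonance width and folds below it. We then derive a necessary and sufficient condition for the gas at the critical point to be linearly stable against pair modes of all momenta. For a weak negative background scattering length, the resonance width must exceed $\hbar^2k_m^2/m$, where $k_m$ is the largest Fermi wave number. Above the stability threshold, the adjacent superfluid has exactly two growing uniform modes, whose rate vanishes faster than the gap.

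## I. Introduction

Rashba spin-orbit coupling (SOC) raises the low-energy density of states of a Fermi gas and thereby enhances pairing [1,2]. Near a Feshbach resonance it also makes the closed channel more important, so that a two-channel model may be required [3]. With background scattering, this model has a second, excited branch of paired states.

Without SOC, Yi and Duan [4] found numerically that this upper branch ends in a superfluid-normal transition if the background scattering length $a_{\rm bg}$ is positive. For $a_{\rm bg}<0$ they reported a single branch. The related persistence of superfluidity at positive scattering length was discussed in Ref. [5]. Wu *et al.* [6] added Rashba SOC, found the transition for both signs of $a_{\rm bg}$, and obtained the critical detuning. They concluded that for $a_{\rm bg}<0$ the transition is induced by SOC, and that narrow resonances are the best place to observe it. These works do not establish how many solutions exist, how the gap vanishes, or whether the states on either side of the transition are stable.

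Stability has been studied in neighboring settings. Pairing instabilities of a Fermi sea were analyzed without SOC, in atom-molecule [7] and single-channel [8,9] models. Saddle-point solutions and their collective modes were studied numerically near an orbital Feshbach resonance [10]. To our knowledge, no stability criterion is available for the transition of Ref. [6].

In this work we address all three questions analytically, at arbitrary density, SOC strength and resonance parameters. We prove that the transition exists in every case, so SOC does not induce it. We find the critical law of the gap, and a sharp threshold below which the upper branch folds. Our central result is the exact linear stability condition, Eq. (20). For weak negative $a_{\rm bg}$, it shows that narrow resonances are unstable and that strong SOC greatly increases the width required. All statements concern mean-field theory and its linearized dynamics, the level of description used in Refs. [4,6].

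Section II sets up the model, and Sec. III classifies the paired states. Section IV gives the critical behavior, Sec. V treats stability, and Sec. VI is a summary.

## II. Two-channel model

With $\hbar=2m=1$, the Hamiltonian of Ref. [6] is

$$
H=\sum_{\mathbf k}a_{\mathbf k}^\dagger\big[k^2+\alpha(k_x\sigma_x+k_y\sigma_y)\big]a_{\mathbf k}+\sum_{\mathbf q}\Big(\gamma+\frac{q^2}{2}\Big)b_{\mathbf q}^\dagger b_{\mathbf q}+\int d^3r\,\big[g(b^\dagger a_\downarrow a_\uparrow+{\rm h.c.})+Ua_\uparrow^\dagger a_\downarrow^\dagger a_\downarrow a_\uparrow\big].
\tag{1}
$$

We take $\alpha\ge0$ and total density $n>0$. The physical parameters are $U_p=8\pi a_{\rm bg}\neq0$, the coupling $g_p\neq0$, and the detuning $\gamma_p$. The renormalization of Refs. [4,6] sets $1/U=1/U_p-\int_{\mathbf p}1/(2p^2)$, with $\int_{\mathbf p}=\int d^3p/(2\pi)^3$. It leaves two combinations invariant:

$$
\kappa=\frac{g^2}{U^2}=\frac{g_p^2}{U_p^2},\qquad \nu=\gamma-\frac{g^2}{U}=\gamma_p-\frac{g_p^2}{U_p}.
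\tag{2}
$$

Here $\nu$ is the detuning from the zero crossing of the scattering length. The quantity $\kappa$ is a density, and $\kappa|U_p|$ is the resonance width in energy units. The Hartree-Fock terms vanish when the cutoff is removed, since $U\to0$.

The helicity bands are $\epsilon_\lambda(\mathbf k)=k^2+\lambda\alpha k_\perp$, with $\lambda=\pm$ and minimum $\epsilon_0=-\alpha^2/4$. Half of their total density of states is [2]

$$
\rho(\epsilon)=\begin{cases}\dfrac{\alpha}{16\pi},&\epsilon_0<\epsilon\le0,\\[2mm] \dfrac1{4\pi^2}\Big[\sqrt\epsilon+\dfrac\alpha2\arctan\dfrac{\alpha}{2\sqrt\epsilon}\Big],&\epsilon>0.\end{cases}
\tag{3}
$$

This function is nondecreasing. Above $\epsilon_0$ it is positive and locally Hölder continuous. At large $\epsilon$, $\rho=\sqrt\epsilon/4\pi^2+O(\epsilon^{-1/2})$ and $\rho'\sim\epsilon^{-1/2}/8\pi^2$.

Results 1–3 below use only these properties. They therefore hold for every Rashba-Dresselhaus mixture $\alpha_xk_x\sigma_x+\alpha_yk_y\sigma_y$, whose density of states is the average of Eq. (3) over $\varphi$ with $\alpha^2=\alpha_x^2\cos^2\varphi+\alpha_y^2\sin^2\varphi$.

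We define the ideal-gas Fermi energy $\mu_F$ by $n=2\int^{\mu_F}\rho\,d\epsilon$, and set $\rho_F=\rho(\mu_F)$. Renormalized integrals are written $\int_{\rm R}h\,d\epsilon=\lim_{L\to\infty}[\int^Lh\,d\epsilon-\sqrt L/4\pi^2]$.

Let $\psi=\langle b\rangle$, $\mathcal P=\langle a_\downarrow a_\uparrow\rangle$ and $\Delta=g\psi+U\mathcal P$. Choosing the sign of $b$ so that $g/U=\sqrt\kappa$, the mean-field equations become

$$
i\partial_t\psi=\Big(\nu-2\mu-\frac{\nabla^2}{2}\Big)\psi+\sqrt\kappa\,\Delta,\qquad \mathcal P=\frac{\Delta}{U}-\sqrt\kappa\,\psi .
\tag{4}
$$

## III. Many-body pairing states

In this section we find all uniform BCS solutions with $\Delta>0$. Put $x=\Delta^2$, $\xi=\epsilon-\mu$ and $E=\sqrt{\xi^2+x}$. Inserting $\mathcal P=-\Delta\int\rho\,d\epsilon/2E$ into Eq. (4) gives the gap and number equations of Ref. [6] in the form

$$
G(\mu,x)\equiv\frac1{U_p}+\int_{\rm R}\frac{\rho\,d\epsilon}{2E}=\frac{\kappa}{2\mu-\nu},\qquad n=n_a(\mu,x)+\frac{2xG^2}{\kappa},
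\tag{5}
$$

where $n_a=\int\rho\,(1-\xi/E)\,d\epsilon$. The lower branch has $G<0$ and the upper branch has $G>0$. We will use the integrals

$$
I=\int\frac{\rho\,d\epsilon}{8E^3}>0,\qquad J=\int\frac{\rho\,\xi\,d\epsilon}{4E^3}=\int\frac{d\rho}{4E}>0.
\tag{6}
$$

The second form of $J$ follows by parts, and $d\rho$ is a positive measure that includes any jump at $\epsilon_0$. Differentiation gives

$$
\partial_\mu G=2J,\quad \partial_xG=-2I,\quad \partial_\mu n_a=8xI,\quad \partial_xn_a=2J.
\tag{7}
$$

### A. The two branches

We use the value of $G$ as the parameter and recover the detuning from $\nu=2\mu-\kappa/G$.

Fix any real $G$. At fixed $x$, the range $|\mu|<\epsilon<2|\mu|$ in Eq. (6) shows that $J\ge{\rm const}\,|\mu|^{-1/2}$ for large $|\mu|$. Hence $G(\mu,x)$ increases from $-\infty$ to $+\infty$ with $\mu$, and takes the prescribed value at a unique $\mu(x)$. Since $d\mu/dx=I/J>0$, the right side of the number equation increases strictly with $x$, and it diverges as $x\to\infty$.

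As $x\to0$, the limit of $\mu(x)$ cannot exceed $\epsilon_0$, because the gap integral would then diverge logarithmically. The right side of the number equation therefore tends to zero. Thus each real $G$ gives exactly one pair $(\mu,x)$.

With $y=G^2/\kappa$, the Jacobian of the two equations is $4Z$, where $Z=4xI^2+J(J+y)>0$. The solution is therefore analytic in $G$. Its derivatives obey $2J\mu'-2Ix'=1$ and $8xI\mu'+2(J+y)x'=-4xy/G$. Using $\nu'=2\mu'+1/y$, we obtain

$$
\frac{d\nu}{dG}=\frac{4xI^2+(J+y)^2-4xIy^2/G}{yZ}.
\tag{8}
$$

For $G<0$ this derivative is positive. As $G\to0^\mp$, $\nu\to\pm\infty$. As $G\to-\infty$, we have $x\le\kappa n/2G^2\to0$. Then $G\ge G(\mu,1)$, which forces $\mu\to-\infty$ and $\nu\to-\infty$.

On the upper branch, $n>n_a(\mu,x)>n_a(\mu,0)$ gives $\mu<\mu_F$, and hence $\nu<2\mu_F-\kappa/G$. As $G\to+\infty$, again $x\to0$, and $G\le G(\mu_F,x)=O(|\ln\Delta|)$. Also $n_a(\mu,x)-n_a(\mu,0)=O(\Delta)$, because the two integrands differ by at most $\rho\min(1,x/2\xi^2)$. The number equation then yields

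$$
\mu_F-\mu=O(\Delta),\qquad \nu\to2\mu_F .
\tag{9}
$$

**Result 1.** *For every $\alpha\ge0$ and either sign of $a_{\rm bg}$, there is exactly one lower-branch solution at each detuning. The upper-branch solutions form a single analytic arc. They exist if and only if*

$$
\gamma_p<\gamma_c=2\mu_F+g_p^2/U_p .
\tag{10}
$$

The value of $\gamma_c$ is that of Ref. [6]. However, the upper branch also exists for $\alpha=0$ and $a_{\rm bg}<0$, where Refs. [4,6] report none. Below $\gamma_c$ the interaction at the Fermi surface is attractive, and Cooper pairing does not need a two-body bound state. SOC does induce the second *two-body* state, but not the many-body transition.

### B. Folding of the upper branch

Define

$$
\tau=\frac{2\Delta I}{y},\qquad Q=\tau^2+\Big(1+\frac Jy\Big)^2,\qquad \Phi=\frac{GQ}{4xI}.
\tag{11}
$$

By Eq. (8), the upper branch runs backward in detuning exactly where $\Phi<1$.

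To compare different widths, consider all $(\mu,x)$ with $G>0$ and $n_a<n$, and set $y=(n-n_a)/2x$. Each such point solves Eq. (5) for exactly one value $\kappa=G^2/y$. At fixed $x$, lowering $\mu$ lowers this $\kappa$ continuously to zero.

We claim that $\partial_\mu\Phi>0$ wherever $\Phi\le1$. We have

$$
\partial_\mu y<0,\qquad \partial_\mu I=\int\frac{d\rho}{8E^3}>0,\qquad \partial_\mu J=\int\frac{\xi\,d\rho}{4E^3}.
$$

Together with $Q\ge1+J/y$, these imply $\partial_\mu\ln Q>-2|\partial_\mu J|/y$. The condition $\Phi\le1$ means $1/G\ge Q/4xI$. Therefore

$$
\begin{aligned}
\partial_\mu\ln\Phi&=\frac{2J}{G}-\frac{\partial_\mu I}{I}+\partial_\mu\ln Q\\
&>\int\frac{d\rho}{8xIE}\Big[Q-\frac{x}{E^2}-\frac{2\tau\Delta|\xi|}{E^2}\Big]\ge\int\frac{d\rho}{8xIE}\Big(\tau-\frac{|\xi|}{E}\Big)^2\ge0 .
\end{aligned}
\tag{12}
$$

The second inequality uses $Q\ge1+\tau^2$ and $\Delta\le E$.

A backward segment at one width thus implies one at every smaller width. The set of such $\kappa$ is open. It is also nonempty: at any $x$ smaller than that of the $G=0$ solution, $\Phi\to0$ as $G\to0^+$. Hence this set is an interval $(0,\kappa_f)$.

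To bound $\kappa_f$, let $P=8\Delta^3I$. If $\Phi<1$, then $G<4xI/(1+\tau^2)$, so that $\kappa<P\tau/(1+\tau^2)^2$. The inequality $(1-c^2)^{3/2}\le\frac43(1-c)$ with $c=\xi/E$ gives $n_a\ge3P/4$. Also $2xy=P/2\tau$, so $n\ge P(3/4+1/2\tau)\ge P\sqrt{3/(2\tau)}$. It follows that

$$
\frac\kappa n<\sqrt{\frac23}\,\frac{\tau^{3/2}}{(1+\tau^2)^2}\le\sqrt{\frac23}\Big(\frac35\Big)^{3/4}\Big(\frac58\Big)^2<\frac14 .
\tag{13}
$$

**Result 2.** *There is a threshold $\kappa_f$, with $0<\kappa_f<n/4$, with the following property. If $\kappa\ge\kappa_f$, the upper-branch solution is unique for every $\gamma_p<\gamma_c$. If $\kappa<\kappa_f$, the branch folds, and at least three upper-branch solutions coexist over an interval of detunings.*

In the first case $\nu(G)$ is analytic with $\nu'\ge0$, and so is strictly increasing. In the second case it rises, falls and rises again. The parameters of Figs. 2 and 3 of Ref. [6] have $\kappa\gg n$, so there is exactly one solution on each branch shown there.

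## IV. Quantum phase transition

We now determine how the gap closes. Since $2\mu_F-\nu>\kappa/G$, the limit $\gamma_p\to\gamma_c^-$ forces $G\to\infty$. In this limit $4xI\to\rho_F$ and $\Phi\to\infty$. The solution near $\gamma_c$ is therefore unique for every $\kappa$.

Let $\mu_b=\mu_F-\epsilon_0$. In the gap integral we add and subtract the constant $\rho(\mu)$ on the window $|\xi|<\mu_b$. The constant contributes $\rho(\mu)\,{\rm arsinh}(\mu_b/\Delta)$. By Hölder continuity and dominated convergence, the remainder has a limit as $(\mu,\Delta)\to(\mu_F,0)$. Equation (9) gives $[\rho(\mu)-\rho_F]\ln\Delta\to0$. Hence $G=\rho_F\ln(\Delta_*/\Delta)+o(1)$, where

$$
\rho_F\ln\frac{\Delta_*}{2\mu_b}=\frac1{U_p}+\int_{\rm R}\frac{\rho(\epsilon)-\rho_F\,\theta(\mu_b-|\epsilon-\mu_F|)}{2|\epsilon-\mu_F|}\,d\epsilon .
\tag{14}
$$

Equation (9) also gives $\kappa/(\gamma_c-\gamma_p)=G+O(G^2\Delta)=G+o(1)$.

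**Result 3.** *As $\gamma_p\to\gamma_c^-$,*

$$
\Delta=\Delta_*\exp\Big[-\frac{g_p^2}{\rho_FU_p^2\,(\gamma_c-\gamma_p)}\Big]\,[1+o(1)].
\tag{15}
$$

The gap thus vanishes faster than any power of the distance to the critical point. For $\alpha=0$, the prefactor is the standard BCS expression $\Delta_*=8e^{-2}k_F^2\,e^{\pi/(2k_Fa_{\rm bg})}$.

For Rashba SOC with $\alpha^3\ge32\pi n$, the density of states is constant throughout the Fermi sea, and $\mu_b=8\pi n/\alpha$. The integral in Eq. (14) is then the real part of the vacuum pair function $-[p-(\alpha/2)\,{\rm artanh}(\alpha/2p)]/8\pi$ [2,6] at $p=p_F\equiv\sqrt{-\mu_F}$. This gives

$$
\Delta_*=(\alpha+2p_F)\sqrt{\mu_b}\,\exp\Big[\frac2\alpha\Big(\frac1{a_{\rm bg}}-p_F\Big)\Big].
\tag{16}
$$

## V. Stability of the critical point

The upper branch is never a local energy minimum. Its atom-molecule conversion energy, $2\sqrt\kappa\,\psi\Delta=2G\Delta^2$, is positive, and rotating the phase of $\psi$ lowers it. The relevant question is therefore dynamical stability. In this section we take pure Rashba SOC with $\alpha\ge0$.

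Consider a perturbation $\delta\Delta=c_1e^{i(\mathbf q\cdot\mathbf r-\omega t)}+c_2^*e^{-i(\mathbf q\cdot\mathbf r-\omega^*t)}$. It creates two quasiparticles, at $\mathbf k,\mathbf k'=\mathbf q/2\pm\mathbf p$, with amplitude $\sqrt w\,(uu'c_1-vv'c_2)$ up to a phase. Here $u^2,v^2=(1\pm\xi/E)/2$, and $w=(1-\lambda\lambda'\hat{\mathbf k}_\perp\cdot\hat{\mathbf k}'_\perp)/4$ is the singlet weight. First-order perturbation theory and Eq. (4) give $Mc=0$, with

$$
\begin{aligned}
M_{11}(\omega)=M_{22}(-\omega)&=\frac1{U_p}+\frac{\kappa}{\nu+q^2/2-2\mu-\omega}+\int_{\mathbf p}\Big\{\sum_{\lambda\lambda'}w\Big[\frac{u^2u'^2}{E+E'-\omega}+\frac{v^2v'^2}{E+E'+\omega}\Big]-\frac1{2p^2}\Big\},\\
M_{12}=M_{21}&=-\int_{\mathbf p}\sum_{\lambda\lambda'}w\,uvu'v'\Big[\frac1{E+E'-\omega}+\frac1{E+E'+\omega}\Big].
\end{aligned}
\tag{17}
$$

The fermionic part is the usual pair fluctuation matrix [11]. A growing mode is a zero of $\det M$ with ${\rm Im}\,\omega>0$. We call a state linearly stable if it has none at any $\mathbf q$.

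### A. Normal side

Let $\Delta=0$ and $\nu\ge z_F\equiv2\mu_F$. Then $M_{12}=0$ and $M_{11}=D_{\mathbf q}(z_F+\omega)$, where

$$
D_{\mathbf q}(z)=\frac1{U_p}+\frac{\kappa}{\nu+q^2/2-z}+\chi_{\mathbf q}(z),\qquad
\chi_{\mathbf q}(z)=\int_{\mathbf p}\Big\{\sum_{\lambda\lambda'}\frac{w\,(1-f-f')}{\epsilon+\epsilon'-z}-\frac1{2p^2}\Big\}.
\tag{18}
$$

Here $f$ and $f'$ are the Fermi-sea occupations. Growing modes correspond to nonreal zeros of $D_{\mathbf q}$.

We first take $\mathbf q$ in the $xy$ plane. The two-atom threshold is $T_q=-\alpha^2/2$ for $q\le\alpha$, and $T_q=q^2/2-\alpha q$ for $q\ge\alpha$. The first value is attained with both atoms on the ring of band minima. The second is attained at $\mathbf p=0$, since $k_\perp+k'_\perp\le q+2p^2/q$ implies

$$
\epsilon+\epsilon'-(q^2/2-\alpha q)\ge2p^2(1-\alpha/q).
\tag{19}
$$

In both cases each atom has energy $T_q/2$ at the minimum. We have $T_q<z_F$ exactly when $q<q_m=2k_m$, where $k_m=\alpha/2+\sqrt{\mu_b}$ is the largest Fermi wave number.

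Write $D_{\mathbf q}(z)={\rm const}+\int[(t-z)^{-1}-t/(1+t^2)]\,d\sigma(t)$, where the signed measure $\sigma$ includes the molecular pole. Pairs of holes give a finite negative part on $[T_q,z_F]$. Everything else is positive and lies at $t\ge z_F$, with weight of order $R^{3/2}$ on $[R,2R]$ for large $R$. Thus $(t-z_F)\,d\sigma\ge0$. This sign structure is familiar from the theory of generalized Nevanlinna functions [12], but we argue directly.

For $q<q_m$, the density of $|\sigma|$ is bounded below near each $s>T_q$ with $s\neq z_F$. To see this, take $\mathbf p_\perp$ near a minimizer of $\epsilon_-+\epsilon'_-$, with $w>0$ and with nearly equal energies for the two atoms. Varying $p_z$ adds $p_z^2$ to both energies. Their sum therefore crosses $s$ with nonzero slope, with both atoms on the same side of the Fermi surface.

We now introduce two conditions:

- **(A)** $D_q(s)\ge0$ for some $s\le T_q$, where $D_q(T_q)\in[-\infty,\infty)$ denotes the limit from below.
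- **(B)** $D_q(z_F)\le0$, where $D_q(z_F)\in(-\infty,\infty]$ is defined by Eq. (18).

*Step 1: (A) excludes growing modes.* Suppose $D_q(z)=0$ at a nonreal $z$. The second divided difference of $(\zeta-z_F)D_q(\zeta)$ at $\zeta=s,z,z^*$ gives

$$
\frac{(s-z_F)D_q(s)}{|s-z|^2}=\int\frac{(t-z_F)\,d\sigma}{(t-s)|t-z|^2}>0
$$

for all $s\le T_q$. Hence $D_q(s)<0$, and (A) fails.

*Step 2: (A) and (B) are incompatible.* For $s\le T_q$,

$$
D_q(z_F)-D_q(s)=(z_F-s)\int\frac{d\sigma}{(t-s)(t-z_F)}>0 .
$$

*Step 3: if both fail, there is a growing mode.* Put $S(z)={\rm Im}D_q/{\rm Im}\,z=\int d\sigma/|t-z|^2$. On the semicircle $z=z_F+re^{i\vartheta}$, the function $S$ has a positive derivative with respect to $\cos\vartheta$, because $(t-z_F)\,d\sigma\ge0$. By the density bound, $S\to+\infty$ at the right end. For $r<z_F-T_q$, also $S\to-\infty$ at the left end.

The zeros of $S$ therefore form a continuous curve $z(r)$ on a maximal interval $0<r<r_1$, and $D_q$ is real along it. The radius $r_1$ is finite, since the growth of $\sigma$ makes $S>0$ for large $|z|$.

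On the curve, $S=0$ allows us to write

$$
D_q(z)={\rm const}+\int\Big[\frac{t-z_F}{|t-z|^2}-\frac{t}{1+t^2}\Big]d\sigma .
$$

Fatou's lemma then gives $\liminf_{r\to0}D_q(z(r))\ge D_q(z_F)>0$.

As $r\to r_1$, the curve cannot accumulate at a nonreal point, where the implicit function theorem would continue it. Nor can it accumulate at the right end, where $S\to+\infty$. So it tends to $s_1=z_F-r_1\le T_q$. The condition $S=0$ keeps $1/(t-z)$ bounded in $L^2$ of the finite hole measure, so we may pass to the limit in the integral. Thus $D_q(z(r))\to D_q(s_1)<0$. By continuity, $D_q$ vanishes at a nonreal point of the curve.

*Step 4: stability requires (A) for all $q<q_m$.* In $D_q(T_q-\eta)$ with $\eta\ge0$, the hole term has a negative integrand, and the other terms are continuous in $(q,\eta)$. By Fatou's lemma the sum is upper semicontinuous. It also tends to $-\infty$ as $\eta\to\infty$, locally uniformly in $q$. The set of $q$ satisfying (A) is therefore closed in $[0,q_m)$.

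Likewise $D_q(z_F)$ is lower semicontinuous, since its unsubtracted integrand is nonnegative. So the set satisfying (B) is closed. It does not contain $q=0$, where the Cooper logarithm diverges.

If the gas is stable, Steps 2 and 3 show that these two closed sets partition the connected interval $[0,q_m)$. Hence (A) holds throughout.

*Step 5: this condition is sufficient for all $\mathbf q$.* If no pair of holes has total momentum $\mathbf q$, then $\sigma\ge0$ and there is no nonreal zero. Otherwise $q_\perp<q_m$, and the threshold is $T_{q_\perp}+q_z^2/2<z_F$.

In that case, shifting the energy by $q_z^2/2$ removes $q_z$ from the molecular term and from the vacuum part of $\chi$. The Pauli term subtracts integrals of $[c+2(k_z-q_z/2)^2]^{-1}$, with $c>0$, over intervals symmetric about $k_z=0$. These integrals are largest at $q_z=0$. Thus $D_{\mathbf q}(s+q_z^2/2)\ge D_{q_\perp}(s)$ below threshold, and Step 1 applies.

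Solving (A) for $\kappa$ gives the criterion.

**Result 4.** *For $\gamma_p\ge\gamma_c$, the Fermi sea is linearly stable if and only if*

$$
\frac{g_p^2}{U_p^2}\ \ge\ \sup_{0\le q<q_m}\ \min_{s\le T_q}\ \Big(\nu+\frac{q^2}2-s\Big)\Big[-\frac1{U_p}-\chi_q(s)\Big].
\tag{20}
$$

*Let $\kappa_s$ be the right side at the critical point $\nu=2\mu_F$. If $\kappa<\kappa_s$, the Fermi sea is unstable at every $\gamma_p\ge\gamma_c$.*

The last statement holds because $D_q(s)$ decreases as $\nu$ increases.

### B. Positive and negative background scattering length

We can bound $\kappa_s$ explicitly. The weights satisfy $\sum w=1$ and $\sum w(\epsilon+\epsilon')=2p^2+q^2/2$. Jensen's inequality therefore bounds the vacuum part of $\chi_q(s)$ from below by $-\sqrt{(q^2/2-s)/2}/8\pi$. At $s=T_q-\eta$, the Pauli term subtracts at most $n/\eta$. Moreover, $q^2/2-T_q\le\alpha q_m$ and $2\mu_F+\alpha q_m=2k_m^2$. For every $\eta>0$ we obtain

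$$
\kappa_s\le(2k_m^2+\eta)\max\Big\{0,\ -\frac1{U_p}+\frac1{8\pi}\sqrt{\frac{\alpha q_m+\eta}{2}}+\frac n\eta\Big\}.
\tag{21}
$$

A sufficiently broad resonance is thus always stable at the critical point. For sufficiently small positive $a_{\rm bg}$, every width is stable.

For $a_{\rm bg}<0$, fix $q\in(\alpha,q_m)$. Then $\chi_q(s)$ is at most the vacuum value at threshold, $C_q$, which is finite by Eq. (19). For $1/|U_p|>C_q$, it follows that

$$
\kappa_s\ge(2\mu_F+\alpha q)\big(1/|U_p|-C_q\big).
$$

We let $U_p\to0^-$ and then $q\to q_m$. Combining this with Eq. (21) as $\eta\to0$, and restoring units, gives the critical resonance width

$$
\lim_{a_{\rm bg}\to0^-}\kappa_s|U_p|=\frac{\hbar^2k_m^2}{m}.
\tag{22}
$$

Physically, the molecular band must lie below the two-hole continuum at every pair momentum that the Fermi sea can supply.

Equation (22) restricts the proposal of Ref. [6] to use narrow resonances. In this limit, a stable critical point has $\gamma_c\le-\alpha q_m$, so at fixed SOC it cannot be brought arbitrarily close to resonance. For $\alpha=5k_F$, a value used in Ref. [6], the limiting width is about $17E_F$, against $2E_F$ without SOC. Here $k_F=(3\pi^2n)^{1/3}$ and $E_F=k_F^2$.

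For $\alpha=0$, Step 5 applies to every direction of $\mathbf q$, so only $q=0$ matters. With $s=-2p^2$, the criterion at the critical point becomes

$$
\kappa\ge\min_{p\ge0}\frac{k_F^2+p^2}{4\pi}\Big[p+\frac4\pi\Big(k_F-p\arctan\frac{k_F}p\Big)-\frac1{a_{\rm bg}}\Big].
\tag{23}
$$

For every $a_{\rm bg}<0$, this requires a width above $2E_F$. The right side is negative for $1/k_Fa_{\rm bg}\gtrsim1.07$, which reproduces the single-channel boundary of Refs. [8,9].

### C. Superfluid side

As $\gamma_p\to\gamma_c^-$, dominated convergence gives

$$
\det M\to D_{\mathbf q}(z_F+\omega)\,D_{\mathbf q}(z_F-\omega),
$$

locally uniformly in $\mathbf q$ and in ${\rm Im}\,\omega>0$. If $\kappa<\kappa_s$, Hurwitz's theorem shows that the instability persists in the superfluid, with a rate bounded away from zero. If $\kappa\ge\kappa_s$, every compact set of such $(\mathbf q,\omega)$ is eventually free of zeros. For $\kappa>\kappa_s$ we now determine the uniform growing modes completely.

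We first count them. At $q=0$, put $\delta=2\mu-\nu$. Equations (5) and (17) give $M_{ij}(0)=-2xI$ for all $i,j$, and

$$
K(\omega)\equiv\frac{M(\omega)}\omega=\int\frac{d\Sigma(t)}{t-\omega}+\frac\kappa\delta\,{\rm diag}\Big(\frac1{\omega+\delta},\frac1{\omega-\delta}\Big).
\tag{24}
$$

The matrix measure $\Sigma$ is positive. It has weight $-M(0)$ at $t=0$. It also has weight $ee^T\rho\,d\epsilon/2E$ at $t=\pm2E$, with $e=(u^2,-v^2)$ and $e=(v^2,-u^2)$, respectively.

Suppose $M(\omega_j)c_j=0$, with $c_j\neq0$, at $N$ distinct points of the upper half-plane. Then the $N\times N$ matrix

$$
c_j^\dagger\,\frac{K(\omega_l)-K(\omega_j^*)}{\omega_l-\omega_j^*}\,c_l
$$

vanishes. By Eq. (24), it equals the Gram matrix of the functions $c_l/(t-\omega_l)$ in $L^2(\Sigma)$, minus $\kappa/\delta$ times a positive semidefinite matrix of rank at most two.

The Gram matrix is positive definite. Indeed, at large $t$ the ratio $v^2/u^2$ is not a rational function of $t$, so $e(t)$ cannot annihilate a nonzero rational vector function. Hence $N\le2$ on the upper branch, and $N=0$ on the lower branch.

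Next we locate the modes. At the critical point, $(s-z_F)D_0(s)$ is strictly convex for $s<T_0$, since its second derivative is $2\int(t-z_F)(t-s)^{-3}d\sigma$. It is positive as $s\to-\infty$ and, for $\kappa>\kappa_s$, negative somewhere. Its lowest zero $s_*$ is therefore simple, with $D_0'(s_*)>0$. Put

$$
\Omega=z_F-s_*>2\mu_b,\qquad D_+=D_0(z_F+\Omega+i0),\qquad {\rm Im}\,D_+=\frac\pi2\rho(\mu_F+\Omega/2)>0 .
$$

For $\omega$ near $\Omega$, the integrands of Eq. (17) are singular only near $\xi=+\Omega/2$. The Cauchy integral of a Hölder-continuous density is continuous up to the real axis, with bounds set by its Hölder norm [13]. This gives three estimates as $\Delta\to0$ and $\omega\to\Omega$ from the upper half-plane.

1. $M_{11}(\omega)=D_++o(1)$.

2. $M_{22}(\omega)=A(\omega)+O(\Delta^4)$. Here $A$ is obtained by smoothly removing the $v^4$ term near $\xi=\Omega/2$, where $v^4=O(\Delta^4)$. The function $A$ is analytic in a fixed disk about $\Omega$, is real on the real axis, and converges to $D_0(z_F-\omega)$. It thus has a real zero $\Omega_\Delta\to\Omega$, with slope tending to $-D_0'(s_*)$.

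3. $M_{12}=(2\Delta^2/\omega^2)[G+O(1)]$. This follows from $\omega^2/[2E(4E^2-\omega^2)]=2E/(4E^2-\omega^2)-1/2E$.

Let $\beta=2\Delta^2G/\Omega^2$. Since $G\to\infty$, the equation $\det M=0$ reads $A(\omega)=\beta^2[1/D_++o(1)]$. Apply Rouché's theorem on a circle centered at $\Omega_\Delta-\beta^2/[D_0'(s_*)D_+]$, with radius a small multiple of $\beta^2$. This circle lies in the upper half-plane and encloses a root $\omega$. A second root is $-\omega^*$, and the count above excludes any others.

**Result 5.** *If $\kappa<\kappa_s$, the upper-branch superfluid has a growing mode whose rate stays bounded away from zero as $\gamma_p\to\gamma_c^-$. If $\kappa>\kappa_s$, then sufficiently near $\gamma_c$ it has exactly two growing uniform modes, with common rate*

$$
\Gamma=\frac{2\pi\kappa^2\rho(\mu_F+\Omega/2)}{\Omega^4\,D_0'(s_*)\,|D_+|^2}\,\frac{\Delta^4}{(\gamma_c-\gamma_p)^2}\,[1+o(1)].
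\tag{25}
$$

In this weak instability, two condensed pairs convert into one lower-branch molecule and two energetic atoms. By Eq. (15), $\Gamma/\Delta\to0$, so the uniform instability is arbitrarily slow on the time scale of the gap.

## VI. Summary

We have classified the uniform mean-field solutions of the two-channel model with Rashba SOC and background scattering. The upper branch and its superfluid-normal transition exist for both signs of $a_{\rm bg}$, with or without SOC, and the gap closes according to Eq. (15). Two sharp thresholds in $g_p^2/U_p^2$ govern the transition. Below $\kappa_f$ the branch folds. Below $\kappa_s$, the gas near the critical point is dynamically unstable on both sides. For weak negative background scattering, the second threshold is a resonance width of $\hbar^2k_m^2/m$.

We have not determined whether a folded branch can have more than three solutions, nor the small finite-momentum growth rates in the superfluid when $\kappa>\kappa_s$. Induced interactions [14] and three-body loss lie outside the mean-field description and may modify the immediate vicinity of the critical point.
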